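# Local laws for covariance matrices by resampling one column

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two main theorems of Kafetzopoulos's thesis *Spectral properties of random matrices*. In the first part we bound the error in the self-consistent equation for the resolvent, by replacing one column of the matrix with an independent copy. This gives the optimal local Marchenko–Pastur law, hard edge included, under a truncated four-moment condition. The constants improve, and the restrictions on the scale and on the order of the moment disappear.

In the second part the same estimate gives the local law for the product of two correlated matrices. Apart from textbook facts, the only result quoted without proof is the Burkholder–Rosenthal inequality.

# 1. Introduction

## 1.1 Local laws

Let $X$ be an $N\times N$ matrix with i.i.d. centered entries of unit variance. The spectral distribution of $X^*X/N$ converges to the Marchenko–Pastur density [18]
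$$\rho(x)=\frac1{2\pi}\sqrt{\frac4x-1},\qquad 0<x\le4 .$$
If the two factors are only partially correlated, the eigenvalues leave the real line and fill an ellipse. Akemann, Byun and Kang [2] proved this for Gaussian entries. A local law states that such a limit remains valid on sets which contain few eigenvalues.

## 1.2 Discussion of the results

Each of the two parts of the thesis [16] has a main theorem. We prove both.

**1. Local Marchenko–Pastur law.** A local law at the hard edge was obtained in [5]. Theorem 4.2.1 of [16], which is joint work with Maltsev [17], reaches the optimal error $1/(N\eta)$ without logarithms. Its proof has three long steps:

- a recursion for quadratic forms, adapted from [15];
- an induction over minors with many rows and columns removed;
- the expansion algorithm of [6], a form of the fluctuation averaging introduced in [9].

We replace the first step by four applications of one martingale inequality. In the second we never remove more than one row or column. The third becomes the two-term identity (3.6). No estimates on individual off-diagonal resolvent entries, or on reciprocals of diagonal ones, are needed. The proof is complete at the end of Section 4.

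**2. Universality of correlated covariance matrices.** Theorem 6.3.1 of [16] is a local law inside the ellipse. Its proof imports the cumulant expansion of [8] and the bootstrap of [3], and inverts a stability operator on $4\times4$ matrices. In Section 5 we reuse the resampling estimate and prove stability by eliminating variables.

**Earlier ideas.** The closest method is the Stein-type method of Götze and Tikhomirov [15] and of Götze, Naumov and Tikhomirov [12, 13, 14], developed for Wigner matrices and for products of independent matrices. From them we take three ideas: testing the error against a power of itself, tracking $\operatorname{Im}G_{kk}$, and integrating moment bounds in Girko's formula [11]. Moment bounds from exchangeable pairs appear in Chatterjee [7].

The descent in scale is due to Cacciapuoti, Maltsev and Schlein [6], and its variant in Section 5.5 follows [4]. The linearization in Section 5 is that of [16]. The $2\times2$ Dyson equation, the form of its solution and the use of a trace identity for stability come from Alt and Krüger [3].

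What we add is the observation that, after resampling, Lemmas 2.2 and 2.4 suffice to close all the estimates. We also give direct arguments for stability and for the least singular value.

# 2. Preliminaries

## 2.1 Block matrices

We write $|\cdot|$ for the operator norm, $|\cdot|_2$ for the Hilbert–Schmidt norm, $\|\xi\|_r=(\mathbb E|\xi|^r)^{1/r}$ and $\operatorname{Im}A=(A-A^*)/2i$. The notation $a\lesssim b$ means $a\le Cb$.

We treat both models at once by using $d\times d$ blocks, with $d=1$ in Section 4 and $d=2$ in Section 5. For the first theorem, every block below is a scalar. On matrices with $d$ rows or $d$ columns, the two norms agree up to a factor $\sqrt2$.

Let $W=(W_{ij})_{i,j\le N}$ have i.i.d. centered blocks such that
$$N\,\mathbb E\,W_{11}^*AW_{11}=N\,\mathbb E\,W_{11}AW_{11}^*=:\mathcal S(A)\qquad (A\in\mathbb C^{d\times d}),$$
where $\mathcal S$ is the identity map if $d=1$. Assume that
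$$\|\sqrt N\,W_{11}\|_{2r}^2\le C_*N^{1/2-1/r}\qquad(r\ge2).\tag{2.1}$$
For $d=1$, the constant $C_*$ will not depend on $r$, and the constants of Sections 2 and 3 depend only on $C_*$. For $d=2$, all constants may depend on the exponents.

Take $Z\in\mathbb C^{d\times d}$ with $\operatorname{Im}Z=vI$, $v>0$, and put
$$H=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad G=(H-I_{2N}\otimes Z)^{-1}.$$
The block indices $1,\dots,N$ form *side* 1 and the others form *side* 2. The side opposite to $\ell$ is denoted by $\ell'$. Let $M_\ell$ be the average of the blocks $G_{kk}$ over side $\ell$.

A superscript $(k)$ means that block row and column $k$ are deleted before inverting, and the inverse is then padded with zeros.

For $d=1$ we write $Z=w$. Since $WW^*$ and $W^*W$ have the same spectrum,
$$M_1=M_2=m:=\frac wN\operatorname{Tr}(W^*W-w^2)^{-1}.\tag{2.2}$$

## 2.2 Resolvent identities

Both $G$ and $G^{(k)}$ have norm at most $1/v$ and satisfy the Ward identity $G^*G=GG^*=v^{-1}\operatorname{Im}G$.

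Fix $k$ on side $\ell$. Let $e_k$ be the $k$-th block column of the identity, let $h=He_k$, and let $\mathbb E_k$ denote expectation over $h$. The Schur complement formula gives
$$G_{kk}=-T_k^{-1},\qquad G=G^{(k)}+(e_k-G^{(k)}h)\,G_{kk}\,(e_k^*-h^*G^{(k)}),\tag{2.3}$$
where
$$T_k=Z+h^*G^{(k)}h=Z+\mathcal S(M^{(k)}_{\ell'})+\Upsilon_k,\qquad \Upsilon_k:=(1-\mathbb E_k)\,h^*G^{(k)}h .$$

Every entry of $M_1$ or $M_2$ equals $N^{-1}\operatorname{Tr}FG$ for a deterministic block-diagonal $F$ with $|F|=1$. By (2.3),
$$\operatorname{Tr}F(G-G^{(k)})=\operatorname{Tr}G_{kk}\Theta,\qquad \Theta:=F_{kk}+h^*G^{(k)}FG^{(k)}h,\qquad|\Theta|\le\frac{|\operatorname{Im}T_k|}v.\tag{2.4}$$
The last bound holds because both outer factors in (2.3) have squared norm $|\operatorname{Im}T_k|/v$, by the Ward identity. In addition, $G-G^{(k)}$ has rank at most $d$ and norm at most $2/v$. Hence, on either side,
$$|M-M^{(k)}|\lesssim\frac{\min\{1,\ |G_{kk}|\,|\operatorname{Im}T_k|\}}{Nv}.\tag{2.5}$$

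For $r\ge1$, our control parameters are
$$J_r=\max_{j,k}\|\operatorname{Im}G^{(k)}_{jj}\|_r,\qquad\Gamma_r=\max\Big\{1,\ J_r,\ \max_k\|G_{kk}\|_r\Big\}.$$

**Lemma 2.1 (Monotonicity).** *For fixed $\operatorname{Re}Z$, the quantity $v\Gamma_r$ is nondecreasing in $v$.*

*Proof.* By the spectral theorem, $v\operatorname{Im}G^{(k)}$ is nondecreasing. By the Ward identity, $|\partial_vG_{kk}|=|(G^2)_{kk}|\le|G_{kk}|/v$, so $v|G_{kk}|$ is nondecreasing too. ∎

**Lemma 2.2 (Removal of one column).** *For $r\ge1$,*
$$J_r\le2\max_j\|\operatorname{Im}G_{jj}\|_r+\frac{C\,\Gamma_{2r}^2}{Nv}.$$

*Proof.* Let $j\ne k$ and $y=G^{(k)}e_j$. By (2.3), $y=Ge_j+Ge_k\,h^*y$. Since $y$ is independent of $h$, we have $\mathbb E_k|h^*y|^2\lesssim|y|^2/N$. Take norms, apply $\mathbb E_k$ and Cauchy–Schwarz, and square:
$$|y|^2\le2\,\mathbb E_k|Ge_j|^2+\frac CN\,|y|^2\,\mathbb E_k|Ge_k|^2 .$$
By the Ward identity this reads
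$$|\operatorname{Im}G^{(k)}_{jj}|\le2\,\mathbb E_k|\operatorname{Im}G_{jj}|+\frac C{Nv}\,|\operatorname{Im}G^{(k)}_{jj}|\;\mathbb E_k|\operatorname{Im}G_{kk}| .$$
Now take $L^r$ norms. ∎

## 2.3 Bounds for quadratic forms

**Lemma 2.3 (Burkholder–Rosenthal inequality; see [19]).** *There is an absolute constant $C$ such that, for $r\ge2$ and martingale differences $\xi_j$ with values in a Hilbert space,*
$$\Big\|\sum_j\xi_j\Big\|_r\le Cr\,\Big\|\Big(\sum_j\mathbb E\big[|\xi_j|^2\,\big|\,\mathcal F_{j-1}\big]\Big)^{1/2}\Big\|_r+Cr\,\Big(\sum_j\mathbb E|\xi_j|^r\Big)^{1/r}.$$

The next lemma is a crude relative of the inequalities in [10].

**Lemma 2.4 (Quadratic forms).** *For $r\ge2$,*
$$\|\Upsilon_k\|_r+v\,\|(1-\mathbb E_k)\Theta\|_r\lesssim r^2\Big(\frac{J_{r/2}}{Nv}\Big)^{1/2}.$$

*Proof.* Let $A$ be the restriction of $G^{(k)}$, or of $vG^{(k)}FG^{(k)}$, to the side opposite to $k$. By the Ward identity, every block row and block column of $A$ has $L^r$ norm at most $b:=(J_{r/2}/v)^{1/2}$.

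Write the blocks of $h$ on that side as $x_j/\sqrt N$. We must show that
$$\Big\|(1-\mathbb E_k)\sum_{i,j}x_i^*A_{ij}x_j\Big\|_r\lesssim r^2\sqrt N\,b .$$
We use Lemma 2.3 with $\mathcal F_j=\sigma(A,x_1,\dots,x_j)$. By (2.1), $\|x_1\|_4\lesssim1$ and $\|x_1\|_r\le\|x_1\|_{2r}\lesssim N^{1/4-1/(2r)}$.

The terms with $i=j$ contribute at most
$$Cr\big(\sqrt N\,\|x_1\|_4^2+N^{1/r}\|x_1\|_{2r}^2\big)b\lesssim r\sqrt N\,b .$$
For the terms with $j<i$, put $y_i=\sum_{j<i}A_{ij}x_j$. The block column $y=(y_i)$ is a sum of truncated columns of $A$ multiplied by the $x_j$, so
$$\|y\|_r\lesssim r\big(\sqrt N+N^{1/r}\|x_1\|_r\big)b\lesssim r\sqrt N\,b .$$
The $\ell^r$ norm of a row is at most its $\ell^2$ norm, so also $\|y_i\|_r\lesssim r\|x_1\|_r\,b$. Therefore
$$\Big\|\sum_ix_i^*y_i\Big\|_r\lesssim r\Big(\|y\|_r+N^{1/r}\|x_1\|_r\max_i\|y_i\|_r\Big)\lesssim r^2\sqrt N\,b .$$
The terms with $j>i$ are treated by taking adjoints. ∎

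# 3. The resampling method

## 3.1 A first bound for the error term

For $k$ on side $\ell$, define
$$D_k=1+(Z+\mathcal S(M_{\ell'}))G_{kk},\qquad R_\ell=1+(Z+\mathcal S(M_{\ell'}))M_\ell .$$
Thus $R_\ell$ is the error in the self-consistent equation, and it is the average of $D_k$ over side $\ell$. Since $T_kG_{kk}=-1$,
$$D_k=\mathcal S(M_{\ell'}-M_{\ell'}^{(k)})\,G_{kk}-\Upsilon_kG_{kk}.\tag{3.1}$$
For $Nv\ge1$ and $r\ge1$, the bound (2.5) and Lemma 2.4 give
$$\|R_\ell\|_r\le\max_k\|D_k\|_r\lesssim\frac{r^2\,\Gamma_{2r}^2}{\sqrt{Nv}}.\tag{3.2}$$

## 3.2 The optimal bound

**Proposition 3.1 (Resampling estimate).** *Let $p\ge2$ and $Nv\ge p^4$. Put*
$$\Gamma=\Gamma_{18p},\qquad\delta=\frac{p^4\Gamma^2}{Nv},\qquad\alpha=\begin{cases}\|w+2m\|_{2p},&d=1,\\ |Z|+\Gamma,&d=2.\end{cases}$$
*Then $\|R_\ell\|_p\lesssim\Gamma^2\delta(\alpha+\delta)$ for $\ell=1,2$.*

*Proof.* **Step 1: the size of $\Upsilon_k$.** Let
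$$\Psi^2=\frac{p^4J_{3p/2}}{Nv},\qquad t=\max_k\|\operatorname{Im}T_k\|_{2p}.$$
By Lemma 2.4, both $\Upsilon_k$ and $v(1-\mathbb E_k)\Theta$ have $L^{3p}$ norm $O(\Psi)$. The formula for $T_k$ and (2.5) give $t\lesssim\alpha+\delta+\Psi$. For $d=1$ this uses $v+\operatorname{Im}m\le|w+2m|$.

Since $\operatorname{Im}G_{kk}=G_{kk}(\operatorname{Im}T_k)G_{kk}^*$, Hölder's inequality gives $\|\operatorname{Im}G_{kk}\|_{3p/2}\le\Gamma_{12p}^2\,t$. Lemma 2.2 now yields $\Psi^2\lesssim\delta(\alpha+\delta+\Psi)$. Hence
$$\Psi^2\lesssim\delta(\alpha+\delta),\qquad t\lesssim\alpha+\delta .\tag{3.3}$$

**Step 2: the effect of resampling.** Fix $k$. Replace $h$ by an independent copy, in both column $k$ and row $k$ of $H$, and mark the resulting quantities with a tilde. The minor $G^{(k)}$ does not change. By (2.3) and (2.4),
$$G_{kk}-\tilde G_{kk}=G_{kk}(\Upsilon_k-\tilde\Upsilon_k)\tilde G_{kk},\tag{3.4}$$
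$$\operatorname{Tr}F(G-\tilde G)=\operatorname{Tr}G_{kk}(\Theta-\tilde\Theta)+\operatorname{Tr}G_{kk}(\Upsilon_k-\tilde\Upsilon_k)\tilde G_{kk}\tilde\Theta .$$
Moreover,
$$v\,|G_{kk}|\,|\Theta|\le1+|G_{kk}|\big(|\mathcal S(\operatorname{Im}M^{(k)}_{\ell'})|+|\Upsilon_k|\big).$$
By Lemma 2.4 and $Nv\ge p^4$, the right side has $L^{9p}$ norm $O(\Gamma^2)$. As $\frac1{18}+\frac13+\frac19=\frac12$, Hölder's inequality gives $\|M-\tilde M\|_{2p}\lesssim\Gamma^3\Psi/(Nv)$ on either side.

For $d=1$ we have $R_\ell-\tilde R_\ell=(w+m+\tilde m)(m-\tilde m)$, and the first factor is the mean of $w+2m$ and $w+2\tilde m$. For $d=2$ we have
$$R_\ell-\tilde R_\ell=(Z+\mathcal S(M_{\ell'}))(M_\ell-\tilde M_\ell)+\mathcal S(M_{\ell'}-\tilde M_{\ell'})\tilde M_\ell .$$
In both cases
$$\|R_\ell-\tilde R_\ell\|_p\lesssim\frac{\alpha\,\Gamma^3\Psi}{Nv}.\tag{3.5}$$

**Step 3: the cancellation.** Write $R=R_\ell$, $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}A^*B$ and $\varphi(R)=|R|_2^{p-2}R$. Then $\mathbb E|R|_2^p$ is the average of $\mathbb E\langle D_k,\varphi(R)\rangle$ over side $\ell$. We insert (3.1).

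The first term of (3.1) has $L^p$ norm $O(\Gamma^2t/(Nv))$, by (2.5). For the second term, note that $\Upsilon_k$ has conditional mean zero given $\tilde H$. Thus $\mathbb E\langle\Upsilon_k\tilde G_{kk},\varphi(\tilde R)\rangle=0$, and so
$$\mathbb E\langle\Upsilon_kG_{kk},\varphi(R)\rangle=\mathbb E\langle\Upsilon_k(G_{kk}-\tilde G_{kk}),\varphi(\tilde R)\rangle+\mathbb E\langle\Upsilon_kG_{kk},\varphi(R)-\varphi(\tilde R)\rangle .\tag{3.6}$$
By (3.4), $\|\Upsilon_k(G_{kk}-\tilde G_{kk})\|_p\lesssim\Gamma^2\Psi^2$. Also $\|\Upsilon_kG_{kk}\|_p\lesssim\Gamma\Psi$, and
$$|\varphi(R)-\varphi(\tilde R)|_2\le p\,|R-\tilde R|_2\big(|R|_2^{p-2}+|\tilde R|_2^{p-2}\big).$$
The variables $R$ and $\tilde R$ are bounded and have the same law. Apply Hölder's inequality and (3.5), and divide by $\|R\|_p^{p-2}$:
$$\|R\|_p^2\lesssim\Big(\frac{\Gamma^2t}{Nv}+\Gamma^2\Psi^2\Big)\|R\|_p+\frac{p\,\alpha\,\Gamma^4\Psi^2}{Nv}.$$
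By (3.3), the right side is $O(b\|R\|_p+b^2)$ with $b=\Gamma^2\delta(\alpha+\delta)$. Therefore $\|R\|_p\lesssim b$. ∎

# 4. Local Marchenko–Pastur law

## 4.1 Main theorem

Let $X=(x_{ij})$ be an $N\times N$ matrix with i.i.d. complex entries. Assume that $\mathbb Ex_{11}=0$, $\mathbb E|x_{11}|^2=1$ and, for constants $L$ and $\mu_4$,
$$\mathbb E|x_{11}|^{4q}\le L^{4(q-1)}N^{q-1}\mu_4\qquad(q\ge1).\tag{4.1}$$
This is the moment assumption of [16]. We do not need independent real and imaginary parts.

For $z=E+i\eta$ with $\eta>0$, let
$$S_N(z)=\frac1N\operatorname{Tr}\Big(\frac{X^*X}N-z\Big)^{-1},\qquad S_\rho(z)=\int\frac{\rho(x)\,dx}{x-z},\qquad\Lambda=S_N-S_\rho .$$
Recall that $zS_\rho(1+S_\rho)=-1$. Fix $c>0$ and put $\mathcal Z=\{z:\ 4\eta\ge c(E^2+\eta^2-4E)\}$.

**Theorem 4.1.** *There is a constant $C=C(L,\mu_4,c)$ such that, for all $N\ge1$, $q\ge1$, $K>0$, $E\in\mathbb R$ and $\eta>0$,*
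$$\mathbb P\Big(|\operatorname{Im}\Lambda(z)|\ge\frac K{N\eta}\Big)\le\frac{(Cq^4)^q}{K^q}.$$
*If $z\in\mathcal Z$ or $E<0$, the same bound holds with $|\Lambda(z)|$ in place of $|\operatorname{Im}\Lambda(z)|$.*

This contains Theorem 4.2.1 of [16]. There the numerator is $(Cq)^{cq^2}$, the ratio $N\eta/|\sqrt z|$ must be large, and $q\le c_0(N\eta/|\sqrt z|)^{1/8}$.

We use Sections 2 and 3 with $d=1$, $W=X/\sqrt N$ and $w=\sqrt z$ in the first quadrant. Condition (2.1) follows from (4.1) with $q=r/2$. By (2.2),
$$m=wS_N,\qquad R:=R_1=R_2=1+wm+m^2,\qquad D_k=1+(w+m)G_{kk}.$$

## 4.2 The resolvent bounds

**Lemma 4.2.** *There are constants $A,B$ such that $\Gamma_r\le B$ whenever $r\ge1$ and $Nv\ge Ar^4$.*

*Proof.* Fix $\operatorname{Re}w$ and let $u_*=3\cdot768^2$. We prove the bound with $B=3$ if $\operatorname{Re}w\ge u_*$, and with $B=2u_*+7$ otherwise.

For $v\ge1$ we have $\Gamma_r=1$. By induction it suffices to prove the claim at $v<1$, assuming it at $256v$ for all admissible exponents.

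If $Nv\ge Ar^4$, then the exponent $4r$ is admissible at $256v$. Lemma 2.1 therefore gives $\Gamma_{4r}\le K:=256B$ at $v$. By (3.2), both $\|D_k\|_{2r}$ and $\|R\|_{2r}$ are $O(K^2A^{-1/2})$.

The definitions of $R$ and $D_k$ give
$$G_{kk}=m-mD_k+RG_{kk},\qquad|m|\le1+|w|+|R|,\qquad wG_{kk}=D_k-1-mG_{kk}.$$
For $A$ large, the first two relations imply $\|G_{kk}\|_r\le2+|w|$, and the third implies $\|G_{kk}\|_r\le3K^2/|w|$. By Lemma 2.2, again for $A$ large,
$$\Gamma_r\le1+2\min\{2+|w|,\ 3K^2/|w|\}.$$
If $\operatorname{Re}w\ge u_*$, then $K=768$ and the right side is at most $3$. Otherwise $|w|\le u_*+1$, and it is at most $2u_*+7$. ∎

## 4.3 Optimal bound for the Stieltjes transform

*Proof of Theorem 4.1.* Put
$$a=w(1+2S_\rho),\qquad b=w(1+2S_N)=w+2m,\qquad\lambda=\min\{|b-a|,|b+a|\}.$$
Then $a^2=w^2-4$ and $b^2-a^2=4R$. The larger of $|b\pm a|$ is at least $|a|$, so
$$\lambda\max\{|a|,\lambda\}\le4|R|.\tag{4.2}$$
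Let $p=\max\{q,2\}$ and $\epsilon=p^4/(Nv)$. We claim that $\|\lambda\|_p\lesssim\epsilon$.

Suppose first that $Nv\ge A(18p)^4$. Proposition 3.1 and Lemma 4.2 give $\|R\|_p\lesssim\epsilon(\alpha+\epsilon)$, where $\alpha^2=\|b^2\|_p\le|a|^2+4\|R\|_p$. Hence
$$\|R\|_p\lesssim\epsilon(|a|+\epsilon).$$
The claim follows from (4.2): use $\lambda\le4|R|/|a|$ if $|a|\ge\epsilon$, and $\lambda\le2|R|^{1/2}$ otherwise.

Suppose next that $Nv<A(18p)^4$, so that $\epsilon\gtrsim1$. Lemmas 2.1 and 4.2 give $\|m\|_p\lesssim\epsilon$. Also $|wS_\rho(w^2)|\le1$, because this is the Stieltjes transform of the semicircle law. Thus $\lambda\le2|m|+2$, and the claim holds again.

Now put $\Lambda'=S_N+S_\rho+1$. We have $\lambda=2|w|\min\{|\Lambda|,|\Lambda'|\}$ and $\eta\le2|w|v$. Therefore
$$\big\|\min\{|\Lambda|,|\Lambda'|\}\big\|_q\lesssim\frac{q^4}{N\eta}.\tag{4.3}$$
It remains to compare $\Lambda$ with $\Lambda'$.

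- Both Stieltjes transforms have positive imaginary part, so $|\operatorname{Im}\Lambda|\le|\Lambda'|$ for every $z$.
- If $E<0$, both also have positive real part, so $|\Lambda|\le|\Lambda'|$.
- If $z\in\mathcal Z$, then $(2S_\rho+1)^2=(E^2+\eta^2-4E+4i\eta)/|z|^2$ has argument in $[\arctan c,\pi)$. Hence $|2S_\rho+1|\lesssim\operatorname{Im}S_\rho\le|\Lambda'|$, and $|\Lambda|\le|\Lambda'|+|2S_\rho+1|\lesssim|\Lambda'|$.

Markov's inequality and (4.3) finish the proof. ∎

# 5. Correlated covariance matrices

## 5.1 The model and the main theorem

Fix $\tau\in[0,1)$. Let the entries of the $N\times N$ matrices $P$ and $Q$ be i.i.d., centered and of variance $1/(2N)$. Assume that each moment of $\sqrt NP_{11}$ is bounded uniformly in $N$. Assume also that $\sqrt NP_{11}$ has a density $\psi$ on $\mathbb C$ with $\|\psi\|_{L^q}\le N^{\kappa_0}$, for some $q>1$ and $\kappa_0>0$. Put
$$X_1=\sqrt{1+\tau}\,P+\sqrt{1-\tau}\,Q,\qquad X_2=\sqrt{1+\tau}\,P-\sqrt{1-\tau}\,Q .$$
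Let $\hat\mu_N$ be the empirical spectral measure of $X_1X_2^*$, and let
$$d\hat\mu(z)=\frac{\mathbf 1_{\hat S_\tau}(z)\,d^2z}{2\pi(1-\tau^2)|z|},\qquad\hat S_\tau=\Big\{z:\Big(\frac{\operatorname{Re}z-2\tau}{1+\tau^2}\Big)^2+\Big(\frac{\operatorname{Im}z}{1-\tau^2}\Big)^2\le1\Big\}.$$
For $\delta,\kappa\in(0,1)$, define $\hat S_{\tau,\delta,\kappa}$ by replacing the bound $1$ with $1-\delta$ and removing the disc $|z|<\kappa$. The zoom functions are $f_{z_0,a}(z)=N^{2a}f(N^a(z-z_0))$.

**Theorem 5.1.** *Let $a\in(0,\frac12)$, $\delta,\kappa\in(0,1)$ and $\epsilon,\nu>0$. There is a constant $C$ such that*
$$\mathbb P\Big(\Big|\int f_{z_0,a}\,d\hat\mu_N-\int f_{z_0,a}\,d\hat\mu\Big|\le N^{-1+2a+\epsilon}\|\Delta f\|_{L^1}\Big)\ge1-CN^{-\nu}$$
*for all $N$, all $z_0\in\hat S_{\tau,\delta,\kappa}$ and all $C^2$ functions $f$ supported in a fixed disc.*

This is Theorem 6.3.1 of [16], without its extra hypothesis on $\|\Delta f\|_{L^{2+a}}$. We have made three of its conventions explicit.

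- The measure $\hat\mu$ is defined only for $\tau<1$.
- The support of $f$ is fixed, as in [3], to which the proof in [16] refers.
- The bounded density assumption is written there with $q\ge1$. The bound is vacuous for $q=1$, and the proof in [16] takes $q>1$, as we do.

From now on $N$ is large, and $z$ ranges over a compact subset of the interior of $\hat S_\tau$ which avoids $0$. Write $z=\zeta^2$ with $\zeta=x+iy$. Then $|\zeta|\asymp1$ and, for some $c_1>0$,
$$\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}=\frac{(1+\tau^2)|z|-2\tau\operatorname{Re}z}{(1-\tau^2)^2}\le1-c_1 .\tag{5.1}$$
Indeed, setting the middle expression equal to $1$ gives the polar equation of $\partial\hat S_\tau$ about its focus $0$.

An event holds *with high probability* if its complement has probability $O(N^{-\nu})$ for every $\nu$, uniformly in the spectral parameters.

## 5.2 Hermitization

The Dirac matrix $Y=\begin{pmatrix}0&X_1\\X_2^*&0\end{pmatrix}$ satisfies $\det(Y-\zeta)=\det(z-X_1X_2^*)$. Consider
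$$\begin{pmatrix}-i\eta&Y-\zeta\\(Y-\zeta)^*&-i\eta\end{pmatrix},\qquad\eta>0.\tag{5.2}$$
After pairing coordinate $k$ with coordinate $2N+k$, this matrix becomes $H-I\otimes Z$, with $d=2$, $v=\eta$ and
$$W_{ij}=\begin{pmatrix}0&(X_1)_{ij}\\(X_2)_{ij}&0\end{pmatrix},\qquad Z=\begin{pmatrix}i\eta&\zeta\\\bar\zeta&i\eta\end{pmatrix},\qquad\mathcal S(A)=\begin{pmatrix}A_{22}&\tau A_{21}\\\tau A_{12}&A_{11}\end{pmatrix}.$$
The moment assumption gives (2.1).

Write $V=Y-\zeta$ and let $\sigma_1,\dots,\sigma_{2N}$ be its singular values. The inverse of (5.2) has diagonal blocks $i\eta(VV^*+\eta^2)^{-1}$ and $i\eta(V^*V+\eta^2)^{-1}$. Its off-diagonal blocks are adjoint to each other. Hence
$$M_\ell=\begin{pmatrix}iu_\ell&\bar\beta_\ell\\\beta_\ell&iu_\ell'\end{pmatrix},\qquad u_1+u_2=u_1'+u_2'=\frac1N\sum_j\frac\eta{\sigma_j^2+\eta^2}.\tag{5.3}$$
Here $u_\ell,u'_\ell>0$, and $u_\ell/\eta$ is nonincreasing in $\eta$.

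## 5.3 Solution of the Dyson equation

For $u>0$ put
$$s=1+\frac\eta u,\qquad\beta=\frac{\tau\zeta-s\bar\zeta}{s^2-\tau^2}=-\frac x{s+\tau}+\frac{iy}{s-\tau},\qquad\Phi(u)=u(u+\eta)+s|\beta|^2 .$$
Note that $\zeta+\tau\beta=-s\bar\beta$.

The functions $s/(s\pm\tau)^2$ decrease to $0$ on $[1,\infty)$, so $s|\beta|^2$ is nondecreasing in $u$. Thus $\Phi(u_0)=1$ has a unique solution, which is smooth in $\eta$, and
$$u\,|u-u_0|\le|\Phi(u)-1|,\qquad c_1\le u_0(u_0+\eta)\le1 .\tag{5.4}$$
The lower bound follows from (5.1). In particular $u_0\gtrsim1$ for $\eta\le2$.

Let $s_0,\beta_0$ be the values of $s,\beta$ at $u_0$, and let $M_0=\begin{pmatrix}iu_0&\bar\beta_0\\\beta_0&iu_0\end{pmatrix}$. Then $Z+\mathcal S(M_0)=-s_0M_0^*$ and $M_0^*M_0=1/s_0$. Consequently
$$Z+\mathcal S(M_0)=-M_0^{-1},\qquad|M_0|\le\min\{1,1/\eta\}.$$
For $k$ on side $\ell$, the definition of $D_k$ now reads
$$G_{kk}-M_0=M_0\,\mathcal S(M_{\ell'}-M_0)\,G_{kk}-M_0D_k .\tag{5.5}$$
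Average this identity over each side. Since $|\mathcal S(A)|_2\le|A|_2$ and $|M_\ell|\le1/\eta$, we obtain
$$\max_\ell|M_\ell-M_0|\lesssim\eta^{-1}\max_\ell|R_\ell|\qquad(\eta\ge2).\tag{5.6}$$

## 5.4 Stability of the Dyson equation

**Lemma 5.2.** *Let $\eta\le2$ and $K\ge2$. If $|M_\ell|\le K$ and $u_\ell\ge1/K$ for $\ell=1,2$, then*
$$\max_\ell|M_\ell-M_0|\le K^C\max_\ell|R_\ell| .$$

*Proof.* Write $\approx$ for equality up to an error $K^C\max_\ell|R_\ell|$. The entries $(1,1)$, $(2,2)$ and $(2,1)$ of $R_1$ give, after conjugating the second,
$$(\eta+u_2')u_1\approx1+(\zeta+\tau\beta_2)\beta_1\approx(\eta+u_2)u_1',\tag{5.7}$$
$$s_1\beta_1+\tau\bar\beta_2\approx-\bar\zeta,\qquad s_1:=\frac{\eta+u_2}{u_1}.\tag{5.8}$$
The entries of $R_2$ give the same relations with the indices exchanged.

By (5.3), $u_1-u_1'=u_2'-u_2$. The difference of the outer terms in (5.7) is therefore $(u_1-u_1')(\eta+u_1+u_2)$. It follows that $u_\ell'\approx u_\ell$. Subtracting the two versions of (5.7) now gives
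$$\eta(u_1-u_2)\approx\zeta(\beta_1-\beta_2).\tag{5.9}$$
Since $s_1s_2\ge1$, we can solve the two versions of (5.8):
$$\beta_\ell\approx\frac{\tau\zeta-s_{\ell'}\bar\zeta}{s_1s_2-\tau^2}.$$
We also have $s_1-s_2=-(u_1-u_2)(\eta+u_1+u_2)/(u_1u_2)$. Substitution in (5.9) yields
$$(u_1-u_2)\Big[\eta+\frac{|\zeta|^2(\eta+u_1+u_2)}{u_1u_2(s_1s_2-\tau^2)}\Big]\approx0 .$$
The bracket is at least $K^{-C}$, so $u_1\approx u_2$.

Hence $s_\ell\approx s$ and $\beta_\ell\approx\beta$, where $s$ and $\beta$ are evaluated at $u_1$. Relation (5.7) becomes $\Phi(u_1)\approx1$. By (5.4) we get $u_1\approx u_0$, and then $\beta_\ell\approx\beta_0$. ∎

## 5.5 Local law for the Hermitization

**Proposition 5.3.** *Let $\gamma\in(0,1)$, $p\ge2$ and $\eta_1=N^{-1+\gamma}$. Then*
$$\|M_\ell-M_0\|_p\lesssim\frac1{N\eta}\quad(\eta\ge\eta_1),\qquad\|M_\ell-M_0\|_p\lesssim\frac1{N^{1/2}\eta^{3/2}}\quad(\eta\ge2).$$

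*Proof.* For $\eta\ge2$ we have $\Gamma_r=1$. Both bounds then follow from (5.6), by Proposition 3.1 and by (3.2) respectively.

For $\eta_1\le\eta\le2$ we first show that
$$\Gamma_r\lesssim1\ \text{ for every }r,\qquad\max_k|G_{kk}-M_0|\le N^{-\gamma/4}\ \text{ with high probability.}\tag{5.10}$$
At $\eta=2$ this follows from (3.2), (5.6), (5.5) and Markov's inequality.

Fix a small $\theta>0$. Suppose that (5.10) holds at $\eta'$, and let $\max\{\eta_1,N^{-\theta}\eta'\}\le\eta\le\eta'$. Lemma 2.1 gives $\Gamma_r\lesssim N^\theta$ at $\eta$. By Markov's inequality, (3.2) and the monotonicity of $u_\ell/\eta$, with high probability
$$\max_k|G_{kk}|\le N^{2\theta},\qquad\max_k|D_k|\le N^{3\theta-\gamma/2},\qquad u_\ell\ge N^{-2\theta}.$$
Lemma 5.2 and (5.5) then give $\max_k|G_{kk}-M_0|\le N^{C\theta-\gamma/2}\le N^{-\gamma/4}$, if $\theta$ is small enough.

Since $|G_{kk}|\le N$ always, it follows that $\|G_{kk}\|_r\lesssim1$. Lemma 2.2 gives $J_r\lesssim1+N^{2\theta-\gamma}\lesssim1$. This proves (5.10) at $\eta$. After at most $1+1/\theta$ such steps, (5.10) holds uniformly on $[\eta_1,2]$.

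Proposition 3.1 now gives $\|R_\ell\|_p\lesssim1/(N\eta)$. By (5.10), Lemma 5.2 applies with a constant $K$, with high probability. The exceptional event is negligible because $|M_\ell|\le N$. ∎

## 5.6 The least singular value problem

We vary one entry at a time, as in the a priori bound of Aizenman and Molchanov [1].

**Lemma 5.4.** *The inverse $B=(Y-\zeta)^{-1}$ exists almost surely, and $\|\log(1+|B|)\|_p\lesssim\log N$ for every $p$.*

*Proof.* Since $\tau<1$, the pair $(\xi_1,\xi_2)=\sqrt N\big((X_1)_{ij},(X_2)_{ij}\big)$ is an invertible linear image of $\sqrt N(P_{ij},Q_{ij})$. It therefore has a density on $\mathbb C^2$ with $L^q$ norm $O(N^{2\kappa_0})$. The determinant of $Y-\zeta$ is a nonzero polynomial in the entries of $X_1$ and $X_2^*$, so it is almost surely nonzero.

Condition on all the other pairs. The determinant is affine in $(X_1)_{ij}$. By Cramer's rule, $B_{N+j,i}$ either vanishes or equals $\sqrt N/(\xi_1-g(\xi_2))$ for some function $g$.

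For $t\ge1$, the set of pairs with $|\xi_2|\le\sqrt t$ and $|B_{N+j,i}|\ge t$ thus has volume at most $\pi^2N/t$. By the inequalities of Chebyshev and Hölder,
$$\mathbb P(|B_{N+j,i}|\ge t)\le t^{-1}+CN^{2\kappa_0}(N/t)^{1-1/q}.$$
The same bound holds for $B_{i,N+j}$.

The identity $\zeta B=YB-1$ expresses the two diagonal $N\times N$ blocks of $B$ through the off-diagonal ones. Since $|\zeta|\gtrsim1$ and $\mathbb E|Y|_2^2=2N$, a union bound gives $\mathbb P(|B|\ge t)\le N^Ct^{-1/C}$. Integrating this tail proves the lemma. ∎

## 5.7 Universality

*Proof of Theorem 5.1.* By (5.3),
$$U_N(z):=\frac1N\log|\det(X_1X_2^*-z)|=\int_0^\infty\Big(\frac{2\eta}{1+\eta^2}-u_1-u_2\Big)d\eta .$$
Let $U(z)$ be the same integral with $2u_0$ in place of $u_1+u_2$.

**The limiting potential.** The relations $u_0^2=1/s_0-|\beta_0|^2$ and $s_0=1+\eta/u_0$ give
$$\frac d{d\eta}\Big[\log s_0+\frac{x^2}{s_0+\tau}+\frac{y^2}{s_0-\tau}+\eta u_0\Big]=u_0^2\,\frac{ds_0}{d\eta}+\frac{d(\eta u_0)}{d\eta}=2u_0 .$$
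As $\eta\to0$, we have $s_0\to1$ and $\eta u_0\to0$ by (5.4). As $\eta\to\infty$, the equation $\Phi(u_0)=1$ gives $\eta u_0\to1$ and $s_0/\eta^2\to1$. Therefore
$$U(z)=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}-1=\frac{|z|-\tau\operatorname{Re}z}{1-\tau^2}-1 .$$
Since $\Delta|z|=1/|z|$, the function $\Delta U/2\pi$ is the density of $\hat\mu$.

**The difference of the potentials.** Split the integral for $U_N-U$ at $\eta_1$ and at $N$. By Proposition 5.3 and Minkowski's inequality, the two ranges above $\eta_1$ contribute $O(N^{-1}\log N)$ in $L^p$.

Below $\eta_1$ we have $\int_0^{\eta_1}u_0\,d\eta\le\eta_1$. The inequality $\log(1+t)\le\frac t{1+t}\big(1+\log(1+t)\big)$ gives
$$\int_0^{\eta_1}(u_1+u_2)\,d\eta=\frac1{2N}\sum_j\log\Big(1+\frac{\eta_1^2}{\sigma_j^2}\Big)\le\eta_1\,(u_1+u_2)\big|_{\eta=\eta_1}\,\big(1+\log(1+|B|^2)\big).$$
By Proposition 5.3 and Lemma 5.4, this is $O(\eta_1\log N)$ in $L^p$. Hence, uniformly in $z$,
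$$\|U_N(z)-U(z)\|_p\lesssim N^{-1+\gamma}\log N .\tag{5.11}$$

**The test functions.** For large $N$, the function $f_{z_0,a}$ is supported in $\hat S_{\tau,\delta/2,\kappa/2}$. Girko's formula reads
$$\int f_{z_0,a}\,d(\hat\mu_N-\hat\mu)=\frac1{2\pi}\int\Delta f_{z_0,a}\,(U_N-U)\,d^2z .$$
By (5.11) and Minkowski's inequality, its $L^p$ norm is $O(N^{-1+2a+\gamma}\log N)\,\|\Delta f\|_{L^1}$. Take $\gamma<\epsilon$ and apply Markov's inequality with $p$ large. The finitely many remaining values of $N$ are covered by increasing $C$. ∎

The same last step, carried out in the variable $\zeta$, gives the local elliptic law for the Dirac matrix $Y$, which is Theorem 6.3.2 of [16].

# 6. Conclusion

## 6.1 Overview

Both theorems rest on Proposition 3.1, whose only cancellation is the identity (3.6). For the Marchenko–Pastur law, the factor $w+2m$ in that proposition compensates for the instability at the soft edge, and the substitution $w=\sqrt z$ removes the singularity at the hard edge. For the correlated model, the proposition replaces the cumulant expansion.

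## 6.2 Further directions

We have not tried to optimize the power $q^4$ in Theorem 4.1. Like its counterpart in [16], Theorem 5.1 excludes the origin and the boundary of the ellipse, and it treats only square matrices.
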